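\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DMT}{\mathsf{DMT}}
\newcommand{\gm}{\mathrm{gm}}
\newcommand{\cart}{\mathrm{cart}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}

\title{Derived fundamental groups for Tate motives by descent on weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

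\begin{document}

\begin{abstract}
We give a short proof of Spitzweck's theorem that geometric Tate motives over a
connected smooth scheme over a field are the perfect representations of a
derived fundamental group. The descent argument is run on weights instead of
cohomological degrees. This removes all cohomological estimates from the proof.
It also removes the pro-system from the rational statement and the vanishing
hypothesis from the integral one: a single affine derived group scheme over the
integers models Tate motives with coefficients in any commutative ring.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is a short proof of the description of triangulated Tate motives as
representations which was found by Spitzweck in \cite{Sp}. For a connected
smooth scheme over a field he shows that rational geometric Tate motives are
the perfect representations of a pro affine derived group scheme. If motivic
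cohomology is bounded from below in each weight, he obtains the same with
integral coefficients and without pro-objects. The proof below gives the second
conclusion with no hypothesis, and so it covers both results at once.

We first recall the background. With rational coefficients, and under the
Beilinson--Soul\'e vanishing conjecture, Tate motives carry a $t$-structure
\cite{Le}. Its heart consists of the representations of a group scheme which is
obtained from a bar construction \cite{BK}, \cite{KM}. Following ideas of
To\"en \cite{To}, Spitzweck keeps the whole bar construction, in the form of a
\v{C}ech resolution, and recovers the whole triangulated category. For
coefficients of characteristic zero, Iwanari has identified the
$\Gm$-equivariant bar construction with the automorphism group of a realization
functor \cite{Iw1}, and has described a large class of tensor categories by
derived quotient stacks \cite{Iw2}. Pridham's Tannaka duality for dg categories
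describes perfect modules as comodules when, among other conditions, the
morphism complexes lie in non-negative degrees \cite{Pr}. We have not found the
unconditional integral statement in the literature.

The proof in \cite{Sp} has three parts. First, Tate motives are written as
modules over an Adams graded $E_\infty$-algebra $A$, by the periodization
theorems of \cite{SpP}. Next, descent is proved along the augmentation of $A$.
The difficulty here is to exchange a totalization with a tensor product. This is
done by estimates on cohomological degrees, which use bar complexes, a special
free resolution and two spectral sequences. The estimates require $A$ to be
bounded, so in general $A$ has to be approximated by bounded algebras. Finally
the grading is converted into an action of $\Gm$, by a computation of the
cohomology of $\Gm$ and a truncation argument.

We proceed as follows. Let $\C$ be the category of all Tate motives, and let
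$\C_{\ge a}$ be the localizing subcategory generated by the $\unit(-n)$ with
$n\ge a$. It is closed under limits in $\C$, and the intersection of all the
$\C_{\ge a}$ is zero. The role of the augmentation is played by an algebra $E$
for which the fiber $I$ of $\unit\to E$ lies in $\C_{\ge1}$. For a descent
datum $M^\bullet$ in $\C_{\ge a}$, the obstruction to the exchange is the value
at $N=\unit$ of the exact functor
\[
T(N)=\fib\bigl(E\otimes\Tot(N\otimes M^\bullet)\to
\Tot(E\otimes N\otimes M^\bullet)\bigr).
\]
For formal reasons $T$ vanishes on every object $E\otimes N$. Hence
\[
T(\unit)\simeq T(I^{\otimes r})\in\C_{\ge a+r}\qquad\text{for all } r,
\]
and so $T(\unit)=0$. This replaces the estimates, the approximation, and the
separate treatment of general coefficients.

The same functor $T$ takes care of $\Gm$, since the unit of the Laurent algebra
$L=\bigoplus_n\unit(n)$ splits. The commutative structure on $L$ comes from the
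fact that the Tate objects span an ordinary groupoid with trivial symmetry. The
fundamental group is given by the global sections of the \v{C}ech resolution of
$E\otimes L$. The algebra $A$ is never needed, and no result of \cite{Sp} or
\cite{SpP} is used.

Several ideas are borrowed. The group is the one constructed in \cite{Sp}, see
section \ref{examples}. From there we also take the reduction of descent to an
exchange of limits, the passage to the diagonal of a bicosimplicial algebra, and
the induction in lemma \ref{finite}. The algebra $L$ is a periodization as
studied in \cite{SpP}, and our construction of it rests on a lemma of Deligne
\cite{De}. Weight truncations of Tate motives go back to \cite{Le} and
\cite{KM}. Filtering by the powers of $I$ is the method of Adams resolutions and
nilpotent completion \cite{Bo}, \cite{MNN}, and corollary \ref{split} is a known
case of Mathew's descent theorem \cite[Proposition 3.22]{Ma}. That a connected
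auxiliary grading forces convergence is familiar from Koszul duality, see for
example \cite{LPWZ}.

\section{Statement of the main results}

Fix a field $k$ and a connected smooth $k$-scheme $X$ of finite type. For a
commutative ring $R$ let $\DM(X)_R$ be the category of motives over $X$ with
coefficients in $R$ (\cite[Definition 11.1.1]{CD}, \cite[1.1]{CD2}). The Tate
objects $R(n)$, $n\in\Z$, generate a localizing subcategory $\DMT(X)_R$ and a
thick subcategory $\DMT_\gm(X)_R$. Affine derived group schemes and their
perfect representations are recalled in definition \ref{group-def}. All tensor
products are derived.

\begin{theorem}\label{main}
There is an affine derived group scheme $B^\bullet$ over $\Z$ with the following
property. For every commutative ring $R$ there is an equivalence of tensor
triangulated categories
\[
\DMT_\gm(X)_R\simeq\Perf(B^\bullet\otimes R).
\]
It is induced by an equivalence of symmetric monoidal stable
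$\infty$-categories, and it commutes with extension of coefficients.
\end{theorem}

The equivalence is the explicit functor (\ref{rho}). Theorems 2.2 and 2.3 of
\cite{Sp} are special cases. They assume that for each $i>0$ the groups
$\Hom(R(0),R(i)[n])$ vanish for $n\ll0$, where $R$ is $\Z$, respectively a ring
of finite homological dimension. The first main theorem of that paper follows as
well.

\begin{corollary}[{\cite[Theorem 2.1]{Sp}}]\label{pro}
There is a pro affine derived group scheme $(B_i^\bullet)_i$ over $\Q$ such that
for every commutative $\Q$-algebra $R$, in particular for $R=\Q$, the tensor
triangulated categories $\DMT_\gm(X)_R$ and
$\Perf((B_i^\bullet\otimes_\Q R)_i)$ are naturally equivalent.
\end{corollary}

Both statements are proved in section \ref{transfer}.

\begin{remark}
If $R$ is $\Z$ or a field, then $\DMT_\gm(X)_R$ is already generated by the
$R(n)$ as a triangulated category, see remark \ref{retracts}. For general $R$
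retracts have to be allowed, here as in \cite{Sp}, because perfect
representations form an idempotent complete category.
\end{remark}

\section{Preliminaries and notation}

We use the language of \cite{HTT} and \cite{HA}. A \emph{tensor category} is a
presentable stable symmetric monoidal $\infty$-category whose tensor product
preserves colimits in each variable. A \emph{tensor functor} is a symmetric
monoidal functor which preserves colimits. \emph{Algebra} means commutative
algebra, that is, $E_\infty$-algebra. The modules over an algebra $S$ form a
tensor category $\Mod(S)$. For a ring, or an algebra in complexes, we also write
$\D(S)$.

A tensor category $\C$ is \emph{$R$-linear} if it comes with a tensor functor
$\D(R)\to\C$, written $V\mapsto V\otimes\unit$. The right adjoint
$\Gamma\colon\C\to\D(R)$ is lax symmetric monoidal. The complex $\Gamma M$ is
the complex of maps from $\unit$ to $M$.

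The limit of a cosimplicial object is denoted by $\Tot$. For a cosimplicial
algebra $S^\bullet$ we have the tensor category
\[
\Mod(S^\bullet)_\cart=\lim_{[n]\in\Delta}\Mod(S^n).
\]
Its objects are the \emph{cartesian} modules $M^\bullet$: those for which
$S^m\otimes_{S^n}M^n\to M^m$ is an equivalence for all $[n]\to[m]$. A map of
cartesian modules is an equivalence as soon as it is one in degree $0$.

In \cite{Sp} these notions are expressed through model categories of
$E_\infty$-algebras in complexes and of homotopy cartesian modules. The
translation is standard: see \cite{Hi} for algebras and modules,
\cite[1.3.4.25]{HA} for diagrams, and \cite{Ha} for cartesian sections.

We use the following general facts.

\begin{itemize}
\item[(P1)] In a stable $\infty$-category with sums, a set of compact objects
generates the whole category as a localizing subcategory if and only if its
right orthogonal is zero \cite[Lemma 2.2.1]{SS}.

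\item[(P2)] Let $\mathcal J$ be a localizing subcategory of a tensor category
which is generated by a set and is a tensor ideal. The Bousfield localization of
$\unit$ away from $\mathcal J$ is an algebra $E$. It is right orthogonal to
$\mathcal J$, and the fiber of $\unit\to E$ lies in $\mathcal J$
(\cite[5.5.4.15]{HTT}, \cite[2.2.1.9]{HA}).

\item[(P3)] Let $F$ be a symmetric monoidal functor from the discrete category
$(\Z,+)$ to a tensor category. Then $\bigoplus_nF(n)$ is an algebra, with unit
and product given by $\unit\simeq F(0)$ and $F(m)\otimes F(n)\simeq F(m+n)$
\cite[Theorem 2.8]{AB}.

\item[(P4)] For a cosimplicial object $M^\bullet$, let $M^{1+\bullet}$ be its
composite with the functor $[n]\mapsto[0]\star[n]$ which adds an initial vertex.
Then $M^{1+\bullet}$ is split, and the new vertex induces
$M^0\simeq\Tot M^{1+\bullet}$. Every functor preserves split cosimplicial
objects and their limits (\cite[6.1.3.16]{HTT}, \cite[\S4.7.2]{HA}).

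\item[(P5)] The limit of a bicosimplicial object is the limit of its diagonal
\cite[5.5.8.4]{HTT}.

\item[(P6)] An adjunction is an equivalence if the counit is invertible and the
left adjoint is conservative, or if the unit is invertible and the right adjoint
is conservative. This follows from the triangle identities.
\end{itemize}

About motives we need only the following.

\begin{itemize}
\item[(M1)] $\DM(X)_R$ is an $R$-linear tensor category, its unit $R(0)$ is
compact, and $R(1)$ is invertible.

\item[(M2)] $\Gamma(R(n))=0$ for $n<0$, and $R\to\Gamma(R(0))$ is an
equivalence.

\item[(M3)] The symmetry of $R(1)\otimes R(1)$ is homotopic to the identity.

\item[(M4)] Extension of coefficients along $R\to R'$ is a tensor functor over
$\D(R)\to\D(R')$. It sends $R(1)$ to $R'(1)$ and induces
$\Gamma(R(n))\otimes_RR'\simeq\Gamma(R'(n))$.
\end{itemize}

Properties (M1) and (M4) come with the construction of $\DM$, see
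\cite[\S11.1]{CD} and \cite[1.1]{CD2}. Property (M3) is pulled back from the
prime field, where it is \cite[Corollary 2.1.5]{Vo}. For perfect $k$, property
(M2) is the usual computation of motivic cohomology in weights $\le0$, by the
cancellation theorem \cite{Vo2}; see \cite[\S11.2]{CD}. For general $k$, the
scheme $X$ is a limit of connected smooth schemes over the prime field along
dominant affine maps, and $\DM$ is continuous for such limits
\cite[Example 2.6]{CD2}.

\section{\v{C}ech resolutions}

Let $S$ be an algebra in a tensor category $\C$, and let $I\to\unit$ be the
fiber of its unit. The \emph{\v{C}ech resolution} of $S$ is the cosimplicial
algebra $S^\bullet$ with $S^n=S^{\otimes(n+1)}$. The tensor functor
\[
\Phi_S\colon\C\to\Mod(S^\bullet)_\cart,\qquad M\mapsto S^\bullet\otimes M,
\]
has the right adjoint $\Tot$.

\begin{lemma}\label{key}
Let $M^\bullet$ be a cartesian $S^\bullet$-module. Define an exact functor
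$T\colon\C\to\C$ by
\[
T(N)=\fib\bigl(S\otimes\Tot(N\otimes M^\bullet)\to
\Tot(S\otimes N\otimes M^\bullet)\bigr).
\]
\begin{enumerate}
\item If $T(\unit)=0$, then the counit $\Phi_S(\Tot M^\bullet)\to M^\bullet$ is
an equivalence.
\item For every $N$ the map $T(I\otimes N)\to T(N)$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ act on $M^{1+\bullet}$ through the new vertex. The inclusions
$[n]\subset[0]\star[n]\supset[0]$ give maps of cosimplicial $S$-modules
\[
S\otimes M^\bullet\longrightarrow M^{1+\bullet}\longleftarrow M^0 ,
\]
where $M^0$ is regarded as constant. The first map is an equivalence because
$M^\bullet$ is cartesian. So by (P4) the object $S\otimes M^\bullet$ is split,
with limit $M^0$.

The two maps from $\Tot M^\bullet$ to $M^{1+\bullet}$, one through $M^\bullet$
and one through $M^0$, agree, since both are the restriction of the limit cone.
Hence the map
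\[
S\otimes\Tot M^\bullet\to\Tot(S\otimes M^\bullet)\simeq M^0
\]
is the $S$-linear extension of the projection $\Tot M^\bullet\to M^0$. In other
words it is the counit in degree $0$. Its fiber is $T(\unit)$, which gives (1).

The object $(S\otimes N)\otimes M^\bullet\simeq N\otimes(S\otimes M^\bullet)$ is
split as well, so tensoring with $S$ preserves its limit. Thus
$T(S\otimes N)=0$. Applying $T$ to the fiber sequence
$I\otimes N\to N\to S\otimes N$ gives (2).
\end{proof}

\begin{corollary}\label{split}
If $\unit\to S$ has a retraction in $\C$, then $\Phi_S$ is an equivalence.
\end{corollary}

\begin{proof}
The map $I\to\unit$ is null. So for every $M^\bullet$ the equivalence
$T(I)\to T(\unit)$ is null, which forces $T(\unit)=0$. Hence the counit is
invertible. Moreover $\Phi_S$ is conservative, since $M$ is a retract of
$S\otimes M$. Now apply (P6).
\end{proof}

\section{Tate categories and descent}

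Let $\C$ be an $R$-linear tensor category with an invertible object $\unit(1)$.
For $M\in\C$ and $n\in\Z$ we put
\[
M(n)=M\otimes\unit(1)^{\otimes n},\qquad\Gamma_nM=\Gamma(M(n)).
\]
Thus $\Gamma_n$ is right adjoint to $V\mapsto V\otimes\unit(-n)$. We refer to
$n$ as the \emph{weight}.

\begin{definition}
We call $\C$ a \emph{Tate category} over $R$ if
\begin{itemize}
\item[(T1)] the $\unit(n)$ are compact and generate $\C$ as a localizing
subcategory,
\item[(T2)] $\Gamma_n\unit=0$ for $n<0$, and $R\to\Gamma_0\unit$ is an
equivalence,
\item[(T3)] the symmetry of $\unit(1)\otimes\unit(1)$ is homotopic to the
identity.
\end{itemize}
We write $\C_\gm$ for the thick subcategory generated by the $\unit(n)$.
\end{definition}

By (M1)--(M3), $\DMT(X)_R$ is a Tate category. From now on $\C$ is any Tate
category over $R$, and limits are formed in $\C$.

The functors $\Gamma_n$ preserve limits. By (T1) they also preserve colimits and
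are jointly conservative. In particular
$V\otimes_R\Gamma_nM\simeq\Gamma_n(V\otimes M)$ for $V\in\D(R)$, since both
sides preserve colimits in $V$ and agree for $V=R$. Put
\[
\C_{\ge a}=\{M\in\C\mid\Gamma_nM=0\text{ for all }n<a\}.
\]
This subcategory is closed under limits and colimits, and
$\bigcap_a\C_{\ge a}=0$.

\begin{lemma}\label{weights}
The category $\C_{\ge a}$ is the localizing subcategory generated by the
$\unit(-n)$ with $n\ge a$. Consequently
$\C_{\ge a}\otimes\C_{\ge b}\subset\C_{\ge a+b}$, and every object of $\C_\gm$
lies in some $\C_{\ge a}$.
\end{lemma}

\begin{proof}
These objects are compact, and they lie in $\C_{\ge a}$ by (T2). An object of
$\C_{\ge a}$ which is right orthogonal to them is killed by every $\Gamma_n$, so
it is zero. Now apply (P1). The consequences can be checked on generators.
\end{proof}

\begin{lemma}\label{E}
There is an algebra $E$ in $\C$ such that
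\begin{equation}\label{E-prop}
R\to\Gamma_0E\text{ is an equivalence, and }\Gamma_nE=0\text{ for }n\ne0.
\end{equation}
\end{lemma}

\begin{proof}
By lemma \ref{weights}, $\C_{\ge0}$ is a tensor category and $\C_{\ge1}$ is a
tensor ideal in it. Let $E$ be the algebra given by (P2). It is right orthogonal
to $\C_{\ge1}$, so $\Gamma_nE=0$ for $n\ge1$. The fiber of its unit lies in
$\C_{\ge1}$, so $\Gamma_n\unit\simeq\Gamma_nE$ for $n\le0$.
\end{proof}

Fix any algebra $E$ satisfying (\ref{E-prop}), and let $I$ be the fiber of its
unit. Then $E\in\C_{\ge0}$ and $I\in\C_{\ge1}$.

\begin{theorem}\label{descent}
For every $a$, the functor $\Phi_E$ restricts to an equivalence between
$\C_{\ge a}$ and the full subcategory of $\Mod(E^\bullet)_\cart$ of those
$M^\bullet$ with $M^0\in\C_{\ge a}$.
\end{theorem}

\begin{proof}
We use lemma \ref{weights} throughout. If $M\in\C_{\ge a}$, then
$E\otimes M\in\C_{\ge a}$. If $M^\bullet$ is cartesian and $M^0\in\C_{\ge a}$,
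then each $M^n\simeq E^{\otimes n}\otimes M^0$ lies in $\C_{\ge a}$, and so does
$\Tot M^\bullet$. Thus the adjunction restricts to the two subcategories.

For such an $M^\bullet$ let $T$ be the functor of lemma \ref{key}, with $S=E$.
The cosimplicial object $I^{\otimes r}\otimes M^\bullet$ takes values in
$\C_{\ge a+r}$. This category is closed under limits and under tensoring with
$E$. Hence
\[
T(\unit)\simeq T(I^{\otimes r})\in\C_{\ge a+r}
\]
for all $r\ge0$. So $T(\unit)=0$, and the counit is invertible.

If $M\in\C_{\ge a}$ and $E\otimes M=0$, then
$M\simeq I^{\otimes r}\otimes M\in\C_{\ge a+r}$ for all $r$, so $M=0$. Thus
$\Phi_E$ is conservative on $\C_{\ge a}$, and (P6) applies.
\end{proof}

It remains to recognize the objects of $\C_\gm$. For $M\in\C$ put
\[
\omega(M)=\bigoplus_{n\in\Z}\Gamma_n(E\otimes M)\in\D(R).
\]
If a direct sum in $\D(R)$ is perfect, then by compactness only finitely many of
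its summands are non-zero.

\begin{lemma}\label{finite}
An object $M\in\bigcup_a\C_{\ge a}$ lies in $\C_\gm$ if and only if $\omega(M)$
is perfect.
\end{lemma}

\begin{proof}
The condition is necessary, since $\omega$ is exact and
$\omega(\unit(n))\simeq R$.

For the converse we use induction on the number of non-zero summands of
$\omega(M)$. Note first that
\begin{equation}\label{bottom}
\Gamma_aN\to\Gamma_a(E\otimes N)\text{ is an equivalence for }N\in\C_{\ge a},
\end{equation}
because $I\otimes N\in\C_{\ge a+1}$. Suppose $M\ne0$, and let $a$ be the least
integer for which $V=\Gamma_aM$ is non-zero. By (\ref{bottom}), $V$ is the
$a$-th summand of $\omega(M)$. In particular $\omega(M)\neq0$, which settles the
start of the induction, and $V$ is perfect. So $N=V\otimes\unit(-a)$ lies in
$\C_\gm\cap\C_{\ge a}$.

The counit $N\to M$ is an equivalence on $\Gamma_a$ by (T2). By (\ref{bottom})
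the same holds for $E\otimes N\to E\otimes M$. For $n\ne a$ we have
$\Gamma_n(E\otimes N)\simeq V\otimes_R\Gamma_{n-a}E=0$. Let $M'\in\C_{\ge a}$ be
the cofiber of $N\to M$. Then $\omega(M')$ is obtained from $\omega(M)$ by
deleting the $a$-th summand. By induction $M'\in\C_\gm$, and hence $M\in\C_\gm$.
\end{proof}

\begin{remark}\label{retracts}
The proof shows that every object of $\C_\gm$ is a finite iterated extension of
objects $V\otimes\unit(n)$ with $V$ perfect. If $R$ is $\Z$ or a field, then $V$
is a bounded complex of finite free modules. So in these cases no retracts are
needed to generate $\C_\gm$.
\end{remark}

\section{Affine derived group schemes}

We recall the definitions of \cite[\S5]{Sp}, which follow \cite{To}. For a
cosimplicial object $B^\bullet$ and a non-empty subset $J\subset[n]$, we write
$B^J$ for the value of $B^\bullet$ on the ordered set $J$.

\begin{definition}\label{group-def}
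An \emph{affine derived group scheme} over $R$ is a cosimplicial algebra
$B^\bullet$ in $\D(R)$ for which the following maps are equivalences:
\begin{enumerate}
\item the unit $R\to B^0$,
\item the Segal maps
$B^{\{0,1\}}\otimes_{B^{\{1\}}}\cdots\otimes_{B^{\{n-1\}}}B^{\{n-1,n\}}\to B^n$,
\item the map $B^{\{0,2\}}\otimes_{B^{\{0\}}}B^{\{0,1\}}\to B^2$.
\end{enumerate}
A \emph{representation} is an object $V^\bullet$ of $\D(B^\bullet)_\cart$. It is
\emph{perfect} if $V^0$ is a perfect complex of $R$-modules. The perfect
representations form the full subcategory $\Perf(B^\bullet)$.

A \emph{pro affine derived group scheme} is a filtered diagram
$(B_i^\bullet)_i$ of such cosimplicial algebras, and $\Perf((B_i^\bullet)_i)$ is
the colimit of the categories $\Perf(B_i^\bullet)$.
\end{definition}

To pass from algebras in $\C$ to algebras in $\D(R)$ we trivialize the Tate
twist.

\begin{lemma}\label{L}
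The object $L=\bigoplus_{n\in\Z}\unit(n)$ has an algebra structure with the
following two properties. The unit is the inclusion of $\unit(0)$. Each
inclusion $\unit(n)\to L$ extends to an equivalence of $L$-modules $L(n)\to L$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the symmetric monoidal $\infty$-groupoid formed by the
objects of $\C$ which are equivalent to some $\unit(n)$, and the equivalences
between them. By (T2) the space of endomorphisms of $\unit(n)$ is the discrete
set $R$. So $\mathcal P$ is an ordinary Picard groupoid, and no higher
coherences arise.

The tensor powers of $\unit(1)$ define a monoidal functor $\Z\to\mathcal P$. Let
$\epsilon\in R^\times$ be the symmetry of $\unit(1)\otimes\unit(1)$. Then the
symmetry $\unit(m)\otimes\unit(n)\to\unit(n)\otimes\unit(m)$ corresponds to the
automorphism $\epsilon^{mn}$ of $\unit(m+n)$. By (T3) we have $\epsilon=1$, so
the functor is symmetric monoidal; this is \cite[Lemme 1.4.3]{De}. Now (P3)
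gives the algebra structure. The map $L(n)\to L$ is the sum over $m$ of the
equivalences $\unit(m)\otimes\unit(n)\simeq\unit(m+n)$.
\end{proof}

Fix any algebra structure on $L$ with these two properties.

\begin{lemma}\label{affine}
Let $S$ be an algebra in $\C$. Base change along the counit
$\Gamma S\otimes\unit\to S$ gives a tensor functor
\[
\D(\Gamma S)\to\Mod(S),\qquad V\mapsto V\otimes_{\Gamma S}S,
\]
which is natural in $S$. If $S$ receives an algebra map from $L$, then this
functor is an equivalence, with inverse $\Gamma$.
\end{lemma}

\begin{proof}
This is the usual Morita argument \cite{SS}. The right adjoint is $\Gamma$,
which preserves colimits. The unit of the adjunction is invertible at
$V=\Gamma S$, hence at every $V$. If $S$ is an $L$-algebra, then $S(n)\simeq S$
as $S$-modules. So $M(n)\simeq M$ and $\Gamma_nM\simeq\Gamma M$ for every
$S$-module $M$ and every $n$. Thus $\Gamma$ is conservative on $\Mod(S)$, and
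(P6) applies.
\end{proof}

Let $P=E\otimes L$. Its \v{C}ech resolution is
$P^\bullet=E^\bullet\otimes L^\bullet$. We define the \emph{derived fundamental
group} of $\C$ to be
\[
B^\bullet=\Gamma(P^\bullet).
\]

\begin{proposition}\label{group}
$B^\bullet$ is an affine derived group scheme over $R$.
\end{proposition}

\begin{proof}
We have $B^0=\bigoplus_n\Gamma_nE$, so condition (1) follows from
(\ref{E-prop}). Let $J,K\subset[n]$ be subsets with $J\cap K=\{v\}$. Then
\[
P^{\otimes J}\otimes_PP^{\otimes K}\simeq P^{\otimes(J\cup K)},
\]
where $P$ acts through the factor $v$. By lemma \ref{affine} the functor
$\Gamma\colon\Mod(P)\to\D(B^0)$ is symmetric monoidal. Hence
\[
B^J\otimes_{B^{\{v\}}}B^K\simeq B^{J\cup K}.
\]
Taking $J=\{0,\dots,n-1\}$ and $K=\{n-1,n\}$ gives (2), by induction on $n$.
Taking $J=\{0,2\}$ and $K=\{0,1\}$ gives (3).
\end{proof}

\section{Transfer argument}\label{transfer}

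We now carry theorem \ref{descent} over from $E^\bullet$ to $B^\bullet$.

\begin{proposition}\label{theta}
The functor
\[
\Theta\colon\Mod(E^\bullet)_\cart\to\D(B^\bullet)_\cart,\qquad
M^\bullet\mapsto\Gamma(M^\bullet\otimes L^\bullet),
\]
is an equivalence of tensor categories, and
$\Theta(M^\bullet)^0=\bigoplus_n\Gamma_nM^0$.
\end{proposition}

\begin{proof}
For fixed $p$, the cosimplicial algebra $E^p\otimes L^\bullet$ is the \v{C}ech
resolution of the algebra $E^p\otimes L$ in the tensor category $\Mod(E^p)$. The
unit of this algebra has a retraction, because $\unit\to L$ has one. So we get
equivalences of tensor categories
\[
\lim_p\Mod(E^p)\simeq\lim_p\lim_q\Mod(E^p\otimes L^q)
\simeq\lim_n\Mod(E^n\otimes L^n)\simeq\lim_n\D(B^n),
\]
by corollary \ref{split}, (P5) and lemma \ref{affine}, in this order. Their
composite is $\Theta$. The last formula holds because $\Gamma$ preserves sums.
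\end{proof}

\begin{theorem}\label{abstract}
For every Tate category $\C$, the tensor functor
\begin{equation}\label{rho}
\rho=\Theta\circ\Phi_E\colon\C\to\D(B^\bullet)_\cart,\qquad
M\mapsto\Gamma(P^\bullet\otimes M),
\end{equation}
restricts to an equivalence $\C_\gm\simeq\Perf(B^\bullet)$.
\end{theorem}

\begin{proof}
By theorem \ref{descent} and proposition \ref{theta}, $\rho$ is fully faithful
on $\bigcup_a\C_{\ge a}$, which contains $\C_\gm$. We have
$\rho(M)^0=\omega(M)$. So by lemma \ref{finite}, $\rho$ maps $\C_\gm$ into
$\Perf(B^\bullet)$.

Conversely, write a perfect representation as $\Theta(M^\bullet)$. The sum
$\bigoplus_n\Gamma_nM^0$ is perfect, so it has finitely many non-zero summands.
Hence $M^0\in\C_{\ge a}$ for some $a$. By theorem \ref{descent},
$M^\bullet\simeq\Phi_E(M)$ with $M\in\C_{\ge a}$. Since $\omega(M)$ is perfect,
lemma \ref{finite} gives $M\in\C_\gm$.
\end{proof}

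\begin{proof}[Proof of theorem \ref{main}]
Choose $E$ and $L$ in the Tate category $\DMT(X)_\Z$, and let $B^\bullet$ be the
affine derived group scheme over $\Z$ given by proposition \ref{group}. Write
$M\mapsto M_R$ for extension of coefficients. The natural map
\[
\Gamma(M)\otimes R\to\Gamma(M_R)
\]
is a transformation of lax symmetric monoidal functors which preserve colimits.
By (M4) it is an equivalence on the generators $\Z(n)$, hence on all of
$\DMT(X)_\Z$.

It follows that $E_R$ satisfies (\ref{E-prop}) in $\DMT(X)_R$. The algebra $L_R$
inherits the two properties of lemma \ref{L}. The derived fundamental group
built from $E_R$ and $L_R$ is
\[
\Gamma(P_R^\bullet)\simeq B^\bullet\otimes R.
\]
Theorem \ref{abstract} now gives
$\DMT_\gm(X)_R\simeq\Perf(B^\bullet\otimes R)$ as symmetric monoidal stable
$\infty$-categories, and we pass to homotopy categories. In the same way (M4)
shows that $\Gamma$, and therefore the functor (\ref{rho}), commutes with
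extension of coefficients along any map $R\to R'$.
\end{proof}

\begin{proof}[Proof of corollary \ref{pro}]
Take the diagram with the single term $B^\bullet\otimes\Q$. Its base change to a
$\Q$-algebra $R$ is $B^\bullet\otimes R$, so theorem \ref{main} applies.
\end{proof}

\section{Examples}\label{examples}

\subsection{Adams graded algebras}

Let $A$ be an algebra in Adams graded complexes of $R$-modules which is of Tate
type in the sense of \cite[\S6]{Sp}. This means that it is $R$ in Adams degree
$0$ and vanishes in positive Adams degrees. Then $\Mod(A)$ is a Tate category,
where $\unit(1)$ is free on a generator of Adams degree $1$. The functor
$\Gamma_n$ takes the part of Adams degree $-n$.

For $E$ we can take $R$, viewed as an $A$-algebra through the augmentation. For
$L$ we can take $A[t^{\pm1}]$ with $t$ of Adams degree $1$. Then $B^n$ is the
part of Adams degree $0$ of
\[
R^{\otimes_A(n+1)}\otimes_R R[t_0^{\pm1},\dots,t_n^{\pm1}].
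\]
So $B^\bullet$ is the semi-direct product with $\Gm$ which is constructed in
\cite[\S9]{Sp}. Theorem \ref{abstract} says that its perfect representations are
the perfect $A$-modules, whether or not $A$ is cohomologically bounded from
below in each Adams degree.

\subsection{The bound on weights}

The lower bound on weights in theorem \ref{descent} cannot be dropped. Let
$R\neq0$ and $A=R[x]$, with $x$ of Adams degree $-1$ and cohomological degree
$0$. The module $A[x^{-1}]$ is non-zero, but its tensor product with $E=A/x$
vanishes. So $\rho$ is not conservative on the category of all $A$-modules.

\end{document}
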